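\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{Mean square asymptotics for Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
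We prove an asymptotic formula for the mean square, in the spectral parameter, of the Eisenstein series on the modular surface. It holds at every point, uniformly on compact sets. It shows that the optimal upper bound is $T\log^2T$, while the size at a typical point is $T\log T$. For congruence subgroups we find the order of magnitude at every point. The main tool is an elementary rigidity theorem for nearly orthogonal lattice vectors.
\end{abstract}
\maketitle

\section{Introduction}

On an arithmetic hyperbolic surface, a Hecke eigenfunction of large Laplace eigenvalue is expected to resemble a random wave, except near points with arithmetic symmetry. For individual eigenfunctions this is out of reach: already the sup-norm conjecture of Iwaniec and Sarnak \cite{IS} contains cases of the Lindel\"of hypothesis. For the Eisenstein series
\[
E(z,s)=\frac12\sum_{\gcd(c,d)=1}\frac{(\Im z)^s}{|cz+d|^{2s}}
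\]
one can instead fix the point and average over the spectrum. This leads to
\[
I(z,T)=\frac1{2T}\int_{-T}^T|E(z,\tfrac12+it)|^2\,dt .
\]
Kelmer, Kontorovich and Lutsko \cite{KKL} gave the bound $I(z,T)\ll\log^4T$, uniformly on compact sets. On average over $z$ the size is $\frac6\pi\log T$, by the work of Luo and Sarnak \cite{LS}. In this paper we evaluate $I(z,T)$ asymptotically at every point.

\subsection{The case $\Gamma=\SL_2(\Z)$}

The answer involves two kinds of arithmetic objects. A geodesic $\ell\subset\bH$ is \emph{cuspidal} if both its endpoints are cusps. If these are $a/c$ and $a'/c'$ in lowest terms, put
\[
n_\ell=|ac'-a'c|,\qquad m_\ell=\frac{n_\ell}{\gcd(2,n_\ell)},\qquad\text{and let}\qquad \rho(m)=\frac1m\prod_{p\mid m}\frac{p-1}{p+1}.
\]
A \emph{CM point} $w\in\bH$ is a root of a primitive integral quadratic polynomial, whose discriminant we denote by $-D_w$. Let
\[
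c(D)=\frac{9}{\pi^2\sqrt D}\prod_p\sigma_p,\qquad
\sigma_p=\begin{cases}1-2\bigl(1+(\frac{-D}p)\bigr)(p+1)^{-2},&p\nmid D,\\[2pt]
\frac{2p}{p+1}+(k-1)\bigl(\frac{p-1}{p+1}\bigr)^2,&p^k\,\|\,D,\ k\ge1,\ p\text{ odd}.\end{cases}
\]
For even $D$ we set $\sigma_2=\frac43$ if $D\equiv4,8\pmod{16}$, $\sigma_2=\frac89$ if $D\equiv12\pmod{16}$, $\sigma_2=\frac{14}9$ if $2^4\,\|\,D$, and $\sigma_2=\frac{14+2k}9$ if $2^k\,\|\,D$ with $k\ge5$. Thus
\begin{equation}\label{eq:c}
D^{-1/2}\ll c(D)\ll\tau(D)D^{-1/2},
\end{equation}
where $\tau$ is the divisor function. Finally, with $J_0$ the Bessel function, let
\[
\cJ(x)=\int_0^1J_0(2xu)\,du,\qquad \cK(x)=\int_0^1J_0(xu)^2\,du,
\]
and define
\begin{equation}\label{eq:M}
\begin{split}
\cM(z,T)={}&\frac6\pi\log T\Bigl(1+\sum_{m_\ell\le\log T}\rho(m_\ell)\,\cJ\bigl(Td(z,\ell)\bigr)\Bigr)\\
&+\log^2T\sum_{D_w\le\log^4T}c(D_w)\,\cK\bigl(Td(z,w)\bigr).
\end{split}
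\end{equation}
Here $d$ is the hyperbolic distance, and the sums run over the cuspidal geodesics and the CM points within distance $1$ of $z$. All the terms are positive.

\begin{thm}\label{thm:main}
Let $\Omega\subset\bH$ be compact and let $\eps>0$. As $T\to\infty$, uniformly for $z\in\Omega$,
\[
I(z,T)=\cM(z,T)\bigl(1+O_{\Omega,\eps}((\log T)^{-1+\eps})\bigr).
\]
\end{thm}

This gives the optimal form of the bound of \cite{KKL}, including the constant.

\begin{cor}\label{cor:sup}
Uniformly for $z$ in a compact set,
\[
\bigl(\tfrac6\pi+o(1)\bigr)\log T\le I(z,T)\le\bigl(c(3)+o(1)\bigr)\log^2T .
\]
At each CM point $w$ we have $I(w,T)\sim c(D_w)\log^2T$. In particular the upper bound is attained at $w=e^{2\pi i/3}$.
\end{cor}

A point $z$ which is not CM lies on at most one cuspidal geodesic $\ell$. Put $\kappa(z)=1+\rho(m_\ell)$ if there is one, and $\kappa(z)=1$ otherwise. With $w$ running over CM points, put
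\[
\lambda(z)=\limsup_{w\to z}\ c(D_w)\log\frac1{d(z,w)}\in[0,\infty].
\]

\begin{cor}\label{cor:fixed}
If $z$ is not a CM point, then
\[
\liminf_{T\to\infty}\frac{I(z,T)}{\log T}=\frac6\pi\kappa(z),\qquad
\limsup_{T\to\infty}\frac{I(z,T)}{\log T}=\frac6\pi\kappa(z)+\lambda(z).
\]
Hence $I(z,T)\sim\frac6\pi\kappa(z)\log T$ if and only if $\lambda(z)=0$. This holds for almost every $z$ and for every algebraic $z$ of degree at least $3$. It fails on a dense $G_\delta$ set.
\end{cor}

\begin{rem}
The best previous bound at typical points is due to Bajpai and Holm \cite{BH}. Under a Diophantine condition, which implies $\lambda(z)=0$, they show that $I(z,T)\ll_z(\log T)^{7/3}(\log\log T)^{2/3}$. Both \cite{KKL} and \cite{BH} bound the mean square of the Epstein zeta function $2\zeta(2s)E(z,s)$ and then bound $1/\zeta(1+2it)$ pointwise. At CM points the Epstein zeta function comes from a modular form, and mean square asymptotics for it appear in \cite{Mu,SV}. Young \cite{Yo} found corrections near vertical cuspidal geodesics, similar to the first sum in \eqref{eq:M}, when $t$ is fixed and $z$ varies on a segment.
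\end{rem}

\subsection{The case of congruence subgroups}

For a cusp $\mathfrak a$ of a congruence subgroup $\Gamma\le\SL_2(\Z)$, let $E_{\mathfrak a}(z,s)$ be the Eisenstein series with the usual normalization.

\begin{thm}\label{thm:cong}
For every congruence subgroup $\Gamma$, every compact $\Omega\subset\bH$, all $z\in\Omega$ and all large $T$,
\[
\sum_{\mathfrak a}\int_{-T}^T|E_{\mathfrak a}(z,\tfrac12+it)|^2dt\ \asymp_{\Gamma,\Omega}\ T\cM(z,T)\ \ll_\Omega\ T\log^2T.
\]
\end{thm}

\begin{rem}
Here we obtain only the order of magnitude. We do not track the level, as \cite{BH} do for $\Gamma_0(p)$. In Theorem \ref{thm:main} one expects a secondary term of relative size $1/\log T$, which our method does not identify.
\end{rem}

\subsection{Mean square of the truncated series}

We identify $\Z^2$ with the unimodular lattice $\Lambda=\Lambda_z\subset\C$ by $(c,d)\mapsto(cz+d)/\sqrt{\Im z}$. We write $|v|$ and $\langle u,v\rangle$ for the length and inner product, adding a subscript when the point is not $z$. The theorems above are deduced from the following result on
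\[
P_N(t)=\frac12\sum_{v\text{ primitive},\ |v|^2\le N}|v|^{-1-2it}.
\]

\begin{thm}\label{thm:poly}
Let $Y=\exp((\log\log T)^3)$. Uniformly for $TY^{-20}\le N\le T/Y$ and $z\in\Omega$,
\[
\frac2T\int_0^T|P_N(t)|^2dt=\cM(z,T)\bigl(1+O_{\Omega,\eps}((\log T)^{-1+\eps})\bigr).
\]
\end{thm}

\subsection{Nearly orthogonal lattice vectors}

As in \cite{KKL}, one has to count pairs with $|u|$ very close to $|v|$. The standard identity $|u|^2-|v|^2=\langle u-v,u+v\rangle$ turns them into nearly orthogonal pairs. Such pairs can be numerous only because of a nearby CM point.

\begin{thm}\label{thm:rigid}
There is an absolute constant $c_0>0$ with the following property. Let $1\le H\le c_0X^2$ and $0<\delta\le c_0X^{-2}H^{-5}$. Suppose that there are at least $X^2/H$ pairs $\{\pm a,\pm b\}$ of primitive vectors of $\Lambda_z$ with
\[
|a|,|b|\le X,\qquad|\langle a,b\rangle|\le\delta|a||b| .
\]
Then there is a CM point $w$ with $D_w\ll H^6$ and $d(z,w)\ll H^2\delta$ such that $\langle a,b\rangle_w=0$ for all of these pairs. The implied constants are absolute.
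\end{thm}

\begin{rem}
This replaces the theorems of Eskin, Margulis and Mozes \cite{EMM98,EMM05} used in \cite{KKL,BH}. A related dichotomy underlies \cite{EMM05} and its effective version by Lindenstrauss, Mohammadi and Wang \cite{LMW}. Our proof uses no dynamics. It starts from an idea found in Huxley's work \cite{Hux}: rational points which are close to a curve and to each other lie on the graph of a linear fractional map.
\end{rem}

\subsection*{Outline}
Section \ref{s:count} contains the proof of Theorem \ref{thm:rigid} and its consequences for geodesics near $z$. Theorem \ref{thm:poly} is proved in Section \ref{s:poly}, Theorems \ref{thm:main} and \ref{thm:cong} in Section \ref{s:Eis}, and the corollaries in Section \ref{s:sharp}.

\subsection*{Notation}
Throughout, $z\in\Omega$ and $T$ is large. Implied constants may depend on $\Omega$, $\Gamma$ and $\eps$. We put
\[
\cL=\log T,\qquad Y=\exp((\log\cL)^3),\qquad \cM=\cM(z,T),\qquad\cR=\cL^{-1+\eps}\cM .
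\]
The value of $\eps>0$ is arbitrarily small and may change from line to line, so $\cR$ absorbs powers of $\log Y$. The determinant $[u,v]=\langle iu,v\rangle$ is integral on $\Lambda$. Sectors have their vertex at $0$.

Let $\sinc x=(\sin x)/x$. The integral formulas of Bessel and Neumann give
\begin{equation}\label{eq:JK}
\begin{split}
\cJ(x)&=\frac1{2\pi}\int_0^{2\pi}\sinc(2x\sin\theta)\,d\theta\asymp\frac1{1+|x|},\\
\cK(x)&=\frac1{2\pi}\int_0^{2\pi}\cJ(x\sin\theta)\,d\theta\asymp\frac{\log(2+|x|)}{1+|x|}.
\end{split}
\end{equation}
For the estimates we use the classical fact that $\int_0^xJ_0$ is positive for $x>0$ and tends to $1$. Note that $\cJ,\cK\le1$, with equality at $0$.

\section{Counting estimates}\label{s:count}

\subsection{Geodesics and lattice vectors}
A primitive vector $(c,d)$ determines the cusp $-d/c$. So cuspidal geodesics $\ell$ correspond to pairs $\{\pm a,\pm b\}$ of independent primitive vectors, and $n_\ell=|[a,b]|$. We label them so that $A_\ell:=|a|\le B_\ell:=|b|$. Moving one endpoint to $\infty$, one finds
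\[
\delta_\ell:=\frac{|\langle a,b\rangle|}{A_\ell B_\ell}=\tanh d(z,\ell),\qquad n_\ell=A_\ell B_\ell\sqrt{1-\delta_\ell^2}.
\]
From now on $\ell$ always denotes a cuspidal geodesic.

A lattice of covolume $\Delta$ has $O(1+\theta r^2/\Delta)$ primitive vectors in a sector of angle $\theta$ and radius $r$. Indeed, for $\theta<\pi$ consecutive ones span non-overlapping triangles of area at least $\Delta/2$ inside the sector. Choosing first $a$ and then $b$, we get
\begin{equation}\label{eq:triv}
\#\{\ell:\ A_\ell\le A,\ B_\ell\le B,\ \delta_\ell\le\delta\}\ll A^2(1+\delta B^2).
\end{equation}

\begin{lem}\label{lem:sep}
\textup{(i)} Distinct CM points satisfy $d(w,w')\gg(D_wD_{w'})^{-1/2}$. If $w\notin\ell$, then $d(w,\ell)\gg n_\ell^{-1}D_w^{-1/2}$.

\textup{(ii)} If $\ell\ne\ell'$ and $\eta=n_\ell n_{\ell'}\max(\delta_\ell,\delta_{\ell'})$ is sufficiently small, then $\ell$ and $\ell'$ meet at a CM point $w$ with $D_w\ll(n_\ell n_{\ell'})^2$ and $d(z,w)\ll\eta$.
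\end{lem}

\begin{proof}
Part (i) holds because $\sqrt{D_wD_{w'}}\cosh d(w,w')$ and $n_\ell\sqrt{D_w}\sinh d(w,\ell)=\sqrt{D_w}\,|\langle a,b\rangle_w|$ are integers.

For (ii), write $\langle a,b\rangle=\mathbf p_\ell\cdot\mathbf z$, where
\[
\mathbf p_\ell=(a_1b_1,\ a_1b_2+a_2b_1,\ a_2b_2)\in\Z^3,\qquad \mathbf z=(|z|^2,\Re z,1)/\Im z .
\]
The line $\R\mathbf p_\ell$ determines $\ell$, and $|\mathbf p_\ell|\ll n_\ell$ when $d(z,\ell)\le1$. So $\mathbf c=\mathbf p_\ell\times\mathbf p_{\ell'}$ is a nonzero integer vector of length $O(n_\ell n_{\ell'})$, and
\[
\mathbf z\times\mathbf c=(\mathbf p_{\ell'}\cdot\mathbf z)\mathbf p_\ell-(\mathbf p_\ell\cdot\mathbf z)\mathbf p_{\ell'}=O(\eta).
\]
Hence $\mathbf c$ is proportional to $(|w|^2,\Re w,1)$ for some $w\in\bH$ with $d(z,w)\ll\eta$. This $w$ is a CM point with $D_w\ll|\mathbf c|^2$, and it lies on $\ell$ and $\ell'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
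Distinct lines spanned by lattice vectors of length at most $X$ make an angle at least $X^{-2}$. As $\delta X^2$ is small, in our pairs each of $\pm a$, $\pm b$ determines the other. We label a pair by the direction $\theta\in[0,\pi)$ of $\pm a$.

Starting with $I_0=[0,\pi)$, let $I_{j+1}$ be a half of $I_j$ containing at least half of its labels. Stop at the index $k\ge1$ with $3\le2^{-k}X^2/H<6$, so that $|I_k|\asymp H/X^2$. Each $I_j$ contains at least $2^{-j}X^2/H\ge3$ labels, and these are $X^{-2}$-separated. Taking the first, a middle and the last one, we mark three labels in $I_j$ at mutual distance $\gg|I_j|/H$.

Let $(a_i,b_i)$, $i=1,2,3$, be the marked pairs of $I_k$. For $i\neq i'$ the integers $[a_i,a_{i'}]$ and $[b_i,b_{i'}]$ are nonzero and $O(H)$. Define a nonsingular endomorphism of $\Lambda$ by
\[
\gamma v=[v,a_2][a_1,a_3][b_3,b_2]\,b_1+[a_1,v][a_3,a_2][b_1,b_3]\,b_2 .
\]
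Since $[b_3,b_2]b_1+[b_1,b_3]b_2=[b_1,b_2]b_3$, we have $\gamma a_i\parallel b_i$ for all three $i$. With $e_\theta=e^{i\theta}$,
\begin{equation}\label{eq:start}
|\gamma e_\theta|\ll H^2X^2|I_k|\ll H^3\qquad(\theta\in I_k).
\end{equation}
Write $\gamma v=i\mu v+Sv$ with $\mu\in\R$ and $S$ self-adjoint, and let $p(\theta)=\langle Se_\theta,e_\theta\rangle$. Then
\begin{equation}\label{eq:gam}
\gamma e_\theta=\bigl(p(\theta)+i\mu+\tfrac i2p'(\theta)\bigr)e_\theta .
\end{equation}

Let $1\le j\le k$, and suppose that $\gamma a\parallel b$ for the three marked pairs of $I_j$. We show that $\gamma a\parallel b$ for all pairs in $I_{j-1}$. Let $\theta_1,\theta_2,\theta_3$ be the marked labels and $G=\max_i|\gamma e_{\theta_i}|$. Then $|p(\theta_i)|=|\langle\gamma e_{\theta_i},e_{\theta_i}\rangle|\le\delta G$. The interpolation formula
\[
p(\theta)=\sum_ip(\theta_i)\prod_{i'\ne i}\frac{\sin(\theta-\theta_{i'})}{\sin(\theta_i-\theta_{i'})}
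\]
shows that on $I_{j-1}$ we have $p\ll H^2\delta G$ and $p'\ll H^2\delta G/|I_j|\ll HX^2\delta G$. For small $c_0$ both $|p|$ and $|p'|$ are at most $G/10$, so \eqref{eq:gam} gives $G/2\le|\mu|\le2G$. Therefore
\begin{equation}\label{eq:p}
|p|\ll H^2\delta|\mu|,\qquad|p'|\le|\mu|\qquad\text{on }I_{j-1},
\end{equation}
with a constant independent of $j$. The hypothesis holds for $j=k$, so \eqref{eq:start} gives $|\mu|\ll H^3$. For any pair $(a,b)$ in $I_{j-1}$, \eqref{eq:gam} and \eqref{eq:p} now give
\[
|[\gamma a,b]|\le X^2\bigl(|p(\theta)|+2|\mu|\delta\bigr)\ll X^2H^5\delta\le c_0 .
\]
The left side is an integer, so it vanishes if $c_0$ is small, as claimed.

By descending induction, $\gamma a\parallel b$ for all pairs, and \eqref{eq:p} with $j=1$ gives $\|S\|\ll H^2\delta|\mu|$. The integer $\operatorname{tr}\gamma=\operatorname{tr}S$ is $O(H^5\delta)$, hence zero. So the integral bilinear form $[u,\gamma v]$ is symmetric. It equals $\mu(\langle u,v\rangle+O(H^2\delta|u||v|))$, so it is a multiple of $\langle u,v\rangle_w$ for a CM point $w$ with $d(z,w)\ll H^2\delta$ and $D_w\le4\det\gamma\ll H^6$. Finally, $[b,\gamma a]=0$ says that $\langle a,b\rangle_w=0$. \qed

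\subsection{Geodesics through a CM point}
Let $w$ be a CM point within distance $1$ of $\Omega$, and let $D=D_w$. Here we work in $\Lambda_w$. The form $Q(v)=\frac12\sqrt D\,|v|_w^2$ is integral and primitive, of discriminant $-D$. Multiplication by $i\sqrt D$ is an endomorphism $J$ of $\Lambda_w$, whose matrix entries have greatest common divisor $1$ or $2$.

For primitive $a$, let $g(a)$ be the largest integer dividing $Ja$. It divides $D$, since $J^2=-D$. The vectors $a$ and $Ja/g(a)$ define a geodesic $\ell(a)$ through $w$, and each cuspidal geodesic through $w$ comes from exactly four vectors $a$. Since $[a,Ja]=2Q(a)$,
\begin{equation}\label{eq:ma}
m(a):=m_{\ell(a)}=\frac{Q(a)}{\gcd(Q(a),g(a))},\qquad \frac{Q(a)}D\le m(a)\le Q(a).
\end{equation}
Put $h(a)=Q(a)\rho(m(a))$ for primitive $a$, and $h(a)=0$ otherwise.

\begin{lem}\label{lem:CM}
For an infinite sector $\mathcal C$ of angle $\theta$ and $M,r\ge1$,
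\begin{align}
\#\{a\in\mathcal C\text{ primitive}:\ m(a)\le M\}&\ll\tau(D)\bigl(1+\theta M/\sqrt D\bigr),\label{eq:CMa}\\
\sum_{a\in\mathcal C,\ |a|_w\le r}h(a)&=\tfrac13c(D)\sqrt D\,\theta r^2+O(D^5r^{7/4}).\label{eq:CMb}
\end{align}
\end{lem}

\begin{proof}
Fix $g\mid D$. The vectors in \eqref{eq:CMa} with $g(a)=g$ are primitive in the sublattice $\{a:g\mid Ja\}$, which has index at least $g/2$. They satisfy $|a|_w^2\le2gM/\sqrt D$. The bound for primitive vectors in a sector gives \eqref{eq:CMa}.

For $a\ne0$ we have $h(a)=\prod_ph_p(a)$, with the following factors. If $p\mid a$, then $h_p(a)=0$. Otherwise $h_p(a)$ is the $p$-part of $\gcd(Q(a),g(a))$, multiplied by $\frac{p-1}{p+1}$ when $v_p(Q(a))>v_p(g(a))$. The function $h_0=\prod_{p\mid D}h_p$ has period $D^2$ and is at most $D$. For $p\nmid D$ we have $h_p=1-\eta_p$, where $\eta_p(a)$ is $1$ if $p\mid a$, is $\frac2{p+1}$ if $p\nmid a$ and $p\mid Q(a)$, and is $0$ otherwise. Thus
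\[
h=h_0\sum_{(k,D)=1}\mu(k)\eta_k,\qquad\eta_k=\prod_{p\mid k}\eta_p .
\]
Now $\eta_k(a)=0$ unless $k\mid Q(a)$, and $\eta_k(a)\le\tau(k)\gcd(a_1,a_2)/k$. So the terms $k>r^{1/3}$ contribute $O(D^2r^{5/3+\eps})$ to \eqref{eq:CMb}. For $k\le r^{1/3}$, the function $h_0\eta_k$ has period $kD^2$, so its sum is its mean times $\theta r^2/2$, up to $O(kD^3r+k^2D^5)$. The mean of $\eta_p$ is at most $5/p^2$, so completing the sum of the main terms costs $O(Dr^{5/3+\eps})$. It remains to check that $h_p$ has mean $\sigma_p$ on the primitive vectors of $\Z_p^2$.

For $p\nmid D$ this holds because $Q$ has $1+(\frac{-D}p)$ zeros in $\mathbb P^1(\mathbb F_p)$. Let $p^k\,\|\,D$ with $k\ge1$. In suitable coordinates over $\Z_p$, $Q$ is a unit times $x_1^2+\frac D4x_2^2$, and $g$ is a unit times $\gcd(2x_1,\frac D2x_2)$. Put $j=v_p(x_1)$. For $i\ge1$, the event $j\ge i$ has probability $p^{1-i}/(p+1)$. The values of $h_p$ are as follows.
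\begin{itemize}
\item $p$ odd: $1$ for $j=0$; $p^j\frac{p-1}{p+1}$ for $0<j<k$; $p^k$ for $j\ge k$.
\item $p=2$, $k=2$: $1$, unless $x_1x_2$ is odd (probability $\frac13$), when it is $2$ or $\frac23$ according as $D\equiv4$ or $12\pmod{16}$.
\item $p=2$, $k=3$: $1$ for $j=0$; $2$ for $j\ge1$.
\item $p=2$, $k=4$: $1$ for $j=0$; $\frac43$ for $j=1$; $4$ for $j\ge2$.
\item $p=2$, $k\ge5$: $1$ for $j=0$; $4$ for $j=1$; $2^{j+1}/3$ for $2\le j\le k-4$; $2^{k-2}$ for $j\ge k-3$.
\end{itemize}
In each case the mean is $\sigma_p$.
\end{proof}

\subsection{Special geodesics}
Call a CM point $w$ \emph{resonant} if $D_w\le\cL^{100}$ and $d(z,w)\le T^{-1/2}$. Call $\ell$ \emph{special} if $T\delta_\ell\le\cL^4$, $m_\ell\le T$, and either $B_\ell\le\cL^{10}$ or $\ell$ contains a resonant point. Let $\cS$ be the set of special geodesics, and put
\[
\cE=1+\sum_{\ell\in\cS}\frac1{m_\ell(1+T\delta_\ell)} .
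\]
By Lemma \ref{lem:sep}(i), there is at most one resonant point, and if there is one then every special geodesic passes through it. By Lemma \ref{lem:sep}(ii), if there is none then $\#\cS\le1$. A geodesic through a resonant point $w$ has $B_\ell\ll\sqrt{D_w}A_\ell$. So in both cases
\begin{equation}\label{eq:Bm}
m_\ell\ll B_\ell^2\ll\cL^{50}m_\ell\qquad(\ell\in\cS).
\end{equation}

When a resonant point $w$ exists, we write $D=D_w$ and $\xi=Td(z,w)$. Terms containing $D$ are to be omitted otherwise. The direction of $\ell(a)$ at $w$ is $2\arg a+\pi/2$. The law of sines therefore gives, for some $\theta_0$ independent of $a\in\Lambda_w$,
\begin{equation}\label{eq:sine}
\sinh d(z,\ell(a))=\sinh d(z,w)\,|\sin(2\arg a-\theta_0)| .
\end{equation}
In particular $T\delta_{\ell(a)}=\xi|\sin(2\arg a-\theta_0)|(1+O(1/T))$. The superlevel sets of $(1+T\delta_{\ell(a)})^{-1}$ are unions of at most four sectors. Applying \eqref{eq:CMa} to them, integrating over the level and using \eqref{eq:JK}, we get
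\begin{equation}\label{eq:dyad}
\sum_{\ell\ni w,\ M\le m_\ell\le2M}\frac1{m_\ell(1+T\delta_\ell)}\ll\tau(D)\Bigl(\frac1M+\frac{\cK(\xi)}{\sqrt D}\Bigr).
\end{equation}

\begin{lem}\label{lem:M}
We have
\begin{equation}\label{eq:M2}
\cM=\frac6\pi(1+\Sigma)\cL+c(D)\cK(\xi)\cL^2+O(\cL^\eps),\qquad
\Sigma=\sum_{\ell\in\cS,\ m_\ell\le\cL}\rho(m_\ell)\cJ(T\delta_\ell).
\end{equation}
Moreover $\Sigma\ll\cL^\eps$, $\cM\ll\cL^2$ and $\cE\ll\cR$.
\end{lem}

\begin{proof}
The first sum in \eqref{eq:M} has $O(\cL^3)$ terms, since $|\mathbf p_\ell|\ll\cL$. They have $B_\ell\ll\cL$, so those which are not special have $T\delta_\ell>\cL^4$ and are $O(\cL^{-4})$. In the others $d(z,\ell)$ may be replaced by $\delta_\ell$. The second sum has $O(\cL^6)$ terms, and the non-resonant ones are $O(T^{-1/3})$. If $D>\cL^4$, then $c(D)\cL^2\ll\cL^\eps$. This proves \eqref{eq:M2}.

By \eqref{eq:dyad}, $\Sigma\ll\cL^\eps$ and $\cE\ll\cL^\eps(1+\cL\cK(\xi)/\sqrt D)$. The remaining claims follow from \eqref{eq:M2} and \eqref{eq:c}.
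\end{proof}

\begin{lem}\label{lem:nonspecial}
We have
\[
\sum_{\ell\notin\cS,\ B_\ell^2\le T\cL^{-60}}\frac{\log^2(2+T\delta_\ell)}{A_\ell B_\ell(1+T\delta_\ell)}\ll\cL^{-2}.
\]
\end{lem}

\begin{proof}
Split into the ranges $A/2<A_\ell\le A$, $B/2<B_\ell\le B$, where $A\le B$ are powers of $2$.

First consider the terms with $T\delta_\ell\le\cL^4$. They occur only for $B>\cL^{10}$. Each range contains fewer than $B^2\cL^{-10}$ of them. Otherwise Theorem \ref{thm:rigid}, with $X=B$, $H=\cL^{10}$ and $\delta=\cL^4/T$, would make them pass through a resonant point. Together with \eqref{eq:triv}, this bounds their number by $O(\min(A^2,B^2\cL^{-10}))=O(AB\cL^{-5})$. There are $O(\cL^2)$ ranges, so these terms contribute $O(\cL^{-3})$.

Split the other terms according to $T\delta_\ell\asymp R$, with $R$ dyadic and $\cL^4\ll R\ll T$. By \eqref{eq:triv} they contribute
\[
\ll\sum_{A,B,R}\frac{\log^2R}R\Bigl(\frac AB+\frac{ABR}T\Bigr)\ll\cL^{-3+\eps}+\cL^{-57}.\qedhere
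\]
\end{proof}

\section{Mean square of the truncated series}\label{s:poly}

Two independent vectors $u,v\in\Lambda$ \emph{belong} to a unique geodesic $\ell$, defined by $\{u-v,u+v\}=\{ja,kb\}$ with nonzero integers $j,k$. Dropping the subscript $\ell$, we have
\begin{equation}\label{eq:uv}
2|u|^2+2|v|^2=j^2A^2+k^2B^2,\qquad\bigl||u|^2-|v|^2\bigr|=|jk|AB\delta .
\end{equation}

\subsection{A single dyadic block}

\begin{lem}\label{lem:block}
If $x\ll T$ and $\beta(v)\ll1$, then
\[
\frac1T\int_0^T\Bigl|\sum_{x/2\le|v|^2\le2x}\beta(v)|v|^{-1-2it}\Bigr|^2dt\ll\cE+\log\cL\ll\cR .
\]
\end{lem}

\begin{proof}
Majorize the interval by a Fej\'er kernel. The left side is then $O(1/x)$ times the number of pairs with $|u|^2\asymp|v|^2\asymp x$ and $|u|^2-|v|^2\ll x/T$. There are $O(x)$ pairs with $u=\pm v$. Other parallel pairs do not occur, since for them $\bigl||u|^2-|v|^2\bigr|\gg\sqrt x$.

For a pair belonging to $\ell$, \eqref{eq:uv} shows that the larger of $|j|A_\ell$ and $|k|B_\ell$ is $\asymp\sqrt x$, while the smaller is $\ll\sqrt x/(1+T\delta_\ell)$. So the number of such pairs is $\ll x/(A_\ell B_\ell(1+T\delta_\ell))$, and there are none unless $B_\ell\ll\sqrt T$ and $A_\ell\ll\sqrt T/(1+T\delta_\ell)$.

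The geodesics with $B_\ell^2\le T\cL^{-60}$ contribute $O(\cE)$, by Lemma \ref{lem:nonspecial}. Split the others dyadically, with $1+T\delta_\ell\asymp R$. By \eqref{eq:triv} they contribute
\[
\ll\sum_{T\cL^{-60}\le B^2\ll T}\ \sum_R\ \sum_{A\ll\min(B,\sqrt T/R)}\Bigl(\frac A{BR}+\frac{AB}T\Bigr)\ll\log\cL .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
Opening the square gives
\begin{equation}\label{eq:open}
\frac2T\int_0^T|P_N|^2dt=\frac12\sum_{u,v}\frac{\sinc\bigl(T\log(|u|^2/|v|^2)\bigr)}{|u||v|},
\end{equation}
where $u,v$ are primitive and $|u|^2,|v|^2\le N$. The terms $u=\pm v$ give $\frac6\pi\cL+O(\log Y)$. The terms with $|u|/|v|\notin[\frac12,2]$ give $O(N/T)$, and we discard them. Every remaining pair belongs to some $\ell$ with $B_\ell^2\le4N$.

By \eqref{eq:uv} and comparison with an integral, the pairs belonging to $\ell$ with $x<|v|^2\le2x$ contribute in absolute value
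\begin{equation}\label{eq:one}
\ll\sum_{1\le j\ll\sqrt x/A}\ \sum_{1\le k\ll\sqrt x/B}\frac1{x+T\delta jkAB}\ll\frac{\log^2(2+T\delta)}{AB(1+T\delta)} .
\end{equation}
There are none unless $x\gg B^2$. By Lemma \ref{lem:nonspecial}, the geodesics which are not special contribute $O(1/\cL)$ in total.

\subsubsection*{One special geodesic}
Let $\ell\in\cS$ and $m=m_\ell\asymp AB$. By \eqref{eq:one}, the pairs with $|v|^2\le YB^2$ or $|v|^2>N/4$ contribute $O(\cL^\eps/(m(1+T\delta)))$. The sum of this over $\cS$ is $O(\cR)$.

Let $\gamma$ be the linear map with $\gamma a=-a$ and $\gamma b=b$. Let $\cP$ be the set of $v$ such that $v$ and $\gamma v$ are both primitive vectors of $\Lambda$. If $\theta$ is the angle from $a$ to $v$, suitably oriented, then
\[
|\gamma v|^2/|v|^2=1+2\delta\sin2\theta+O(\delta^2).
\]
So the remaining pairs are exactly $(\pm\gamma v,v)$ with $v\in\cP$ and $YB^2<|v|^2\le N/4$, and they contribute
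\begin{equation}\label{eq:Pl}
\sum_{v\in\cP,\ YB^2<|v|^2\le N/4}\frac{\sinc(2T\delta\sin2\theta)+O(T^{-1/2})}{|v|^2}.
\end{equation}

We claim that a sector of angle $\phi$ and radius $r\in[B\sqrt Y,\sqrt T]$ contains
\begin{equation}\label{eq:Pcount}
\frac3{\pi^2}\rho(m)\phi r^2+O\Bigl(\frac{\tau(m)^2\cL r^2}{m\sqrt Y}\Bigr)
\end{equation}
points of $\cP$. Choose a basis of $\Lambda$ with $a=(1,0)$ and $b=(b_1,n_\ell)$, and write $2b_1/n_\ell=e/m$, so that $\gcd(e,m)=1$. The lattice vectors with integral image are $v=(x_1,mx_2)$, and $\gamma v=(ex_2-x_1,mx_2)$. Thus $\cP$ is defined by
\[
\gcd(x_1,x_2)=\gcd(x_1,m)=\gcd(ex_2-x_1,m)=1 .
\]
For $d_1,d_2\mid m$, let $\Lambda_{d_1,d_2}$ be the lattice of these $v$ with $d_1\mid x_1$ and $d_2\mid ex_2-x_1$. It has covolume $md_1d_2$, and on nonzero vectors
\[
1_\cP=\sum_{(d_0,m)=1}\ \sum_{d_1,d_2\mid m}\mu(d_0)\mu(d_1)\mu(d_2)\,1_{d_0\Lambda_{d_1,d_2}} .
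\]
We have $2v=(v-\gamma v)+(v+\gamma v)\in\Z a+\Z b$, and $a,b$ are nearly orthogonal. So the nonzero vectors of $d_0\Lambda_{d_1,d_2}$ have length $\gg d_0A$. Hence only $d_0\ll r/A$ occur, and the number of nonzero points of this lattice in the sector is area over covolume, up to $O(r/(d_0A))$. Summing, and then completing the sum over $d_0$, we get the density
\[
\frac1m\prod_{p\mid m}(1-p^{-1})^2\prod_{p\nmid m}(1-p^{-2})=\frac6{\pi^2}\rho(m)
\]
with an error $O(\tau(m)^2\cL r/A)$ in the count. This proves \eqref{eq:Pcount}.

The function $\sinc(2T\delta\sin2\theta)$ has mean $\cJ(T\delta)$ and total variation $O(\cL^4)$. By partial summation in the angle and the radius, \eqref{eq:Pl} equals
\[
\frac6\pi\rho(m)\cJ(T\delta)\log^+\frac N{4YB^2}+O\Bigl(\frac{\tau(m)^2}{mY^{1/3}}\Bigr).
\]
By \eqref{eq:Bm} the logarithm is $\log(T/m)+O(\log Y)$.

The last error terms sum to $O(1)$ over $\cS$. This is clear if $\#\cS\le1$. Otherwise we use \eqref{eq:ma} and the fact that $Q$ represents each $k\ge1$ at most $6\tau(k)$ times:
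\[
\sum_{\ell\in\cS}\frac{\tau(m_\ell)^2}{m_\ell}\ll D\sum_{k\le DT}\frac{\tau(k)^3}k\ll\cL^{108}.
\]
We have shown that \eqref{eq:open} equals
\begin{equation}\label{eq:sumS}
\frac6\pi\cL+\frac6\pi\sum_{\ell\in\cS}\rho(m_\ell)\cJ(T\delta_\ell)\log\frac T{m_\ell}+O(\cR).
\end{equation}

\subsubsection*{The sum over special geodesics}
The terms with $m_\ell\le\cL$ give $\frac6\pi\Sigma\cL+O(\cR)$. If there is no resonant point, then there is at most one other term, and it is $O(1)$.

Suppose that $w$ is resonant, and parametrize the geodesics by $a\in\Lambda_w$. The terms with $\cL<m_\ell\le Y^2$ give $O(\cR)$, by \eqref{eq:dyad}. Those with $m_\ell\ge T/Y^2$ give $O(\cE\log Y)$. All terms are positive, so by \eqref{eq:ma} the terms with $m_\ell>\cL$ give
\[
\frac6\pi\cdot\frac14\cdot\frac2{\sqrt D}\sum_{Y<|a|_w^2\le T/Y}\frac{h(a)}{|a|_w^2}\,F(\arg a)\log\frac T{|a|_w^2}+O(\cR).
\]
Here $F(\arg a)=\cJ(T\delta_{\ell(a)})$ if $T\delta_{\ell(a)}\le\cL^4$, and $F(\arg a)=0$ otherwise. Formula \eqref{eq:sine} extends $F$ to all angles. It has total variation $O(\cL^4)$, and by \eqref{eq:JK} its mean is $\cK(\xi)+O(\cL^{-4})$. By \eqref{eq:CMb} and partial summation, the last display equals
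\[
c(D)\bigl(\cK(\xi)+O(\cL^{-4})\bigr)\cL(\cL-2\log Y)+O(\cL^{O(1)}Y^{-1/8}+\cR),
\]
which is $c(D)\cK(\xi)\cL^2+O(\cR)$. In both cases, \eqref{eq:M2} shows that \eqref{eq:sumS} is $\cM+O(\cR)$. \qed

\section{Eisenstein series: Proof of Theorems \ref{thm:main} and \ref{thm:cong}}\label{s:Eis}

We treat both theorems together. Fix $q\ge1$, a Dirichlet character $\chi$ modulo $q$, and a function $f$ on $\Z^2/q\Z^2$ with $f(dv)=\chi(d)f(v)$ for $(d,q)=1$. Let $\Lambda^{(q)}$ be the set of nonzero vectors not divisible by any prime $p\nmid q$. Put
\[
Z_f(s)=\frac12\sum_{v\ne0}\frac{f(v)}{|v|^{2s}},\qquad E_f(s)=\frac12\sum_{v\in\Lambda^{(q)}}\frac{f(v)}{|v|^{2s}}=\frac{Z_f(s)}{L(2s,\chi)} .
\]
For $q=1$ and $f=1$ we have $E_f(s)=E(z,s)$. By Poisson summation, $Z_f$ continues to $\C$ with at most a pole at $s=1$ and with polynomial growth in vertical strips. It satisfies $Z_f(s)=\Phi(s)Z_{\hat f}(1-s)$, where
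\[
\Phi(s)=\Bigl(\frac\pi q\Bigr)^{2s-1}\frac{\Gamma(1-s)}{\Gamma(s)},\qquad\hat f(u)=\frac1q\sum_{v\bmod q}f(v)e^{2\pi i[v,u]/q}.
\]
The complex conjugate $f^\vee$ of $\hat f$ again has character $\chi$.

From now on $s=\frac12+it$ with $T_0\le t\le T$, where $T_0=T/\cL^2$. We write
\[
\|F\|^2=\frac1T\int_{T_0}^T|F|^2dt,\qquad X=X(t)=\frac{qt}\pi,\qquad N=TY^{-10}.
\]

\subsection{The approximate functional equation}
Fix a smooth $W\ge0$ supported in $[\frac12,2]$, with $W(x)=W(1/x)$ and $\int W(x)\frac{dx}x=1$. Let $V(r)=\int_r^\infty W(x)\frac{dx}x$, and put
\[
U_x=\frac12\sum_v\frac{f(v)}{|v|^{2s}}W\Bigl(\frac{|v|^2}x\Bigr),\qquad
S_r=\int_0^rU_x\frac{dx}x=\frac12\sum_{v\ne0}\frac{f(v)}{|v|^{2s}}V\Bigl(\frac{|v|^2}r\Bigr).
\]
Define $S_r^\vee$ in the same way from $f^\vee$. Note that $U_x=0$ unless $x\gg1$. By Lemma \ref{lem:block}, $\|U_x\|^2\ll\cR\ll\cL^2$ for $x\ll T$. We need the following standard formula (compare \cite{Bl}):
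\begin{equation}\label{eq:afe}
Z_f(s)=S_X+\Phi(s)\overline{S_X^\vee}+O(t^{-1/4}).
\end{equation}

To prove it, write $S_X=\frac1{2\pi i}\int_{(1)}Z_f(s+\omega)X^\omega\widetilde W(\omega)\frac{d\omega}\omega$. The Mellin transform $\widetilde W$ is even, decays rapidly, and has $\widetilde W(0)=1$. Move the contour to $\Re\omega=-\frac34$. The pole at $0$ gives $Z_f(s)$, and the pole at $1-s$ is negligible. On the new line apply the functional equation. For $|\omega|\le t^{1/3}$, Stirling's formula gives $\Phi(s+\omega)=\Phi(s)X^{-2\omega}(1+O(|\omega|^2/t))$, and larger $\omega$ are negligible. After the substitution $\omega\mapsto-\omega$, the integral is $-\Phi(s)\overline{S_X^\vee}+O(t^{-1/4})$.

\subsection{Dividing by the $L$-function}
Let $M_r=\sum_{d\le r}\mu(d)\chi(d)d^{-2s}$. Outside a very small set of $t$, a short sum $M_r$ approximates $1/L(2s,\chi)$. This goes back to Littlewood, and is combined with zero density estimates in \cite{GS}. On the exceptional set we use a subconvex bound.

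\begin{lem}\label{lem:moll}
For $x\ll T$ and $Y\le r\le T$ we have $\|(M_r-L(2s,\chi)^{-1})U_x\|\ll\cL^{-5}$.
\end{lem}

\begin{proof}
We first show that $U_x\ll T^{0.46}$. This is trivial for $x\le T^{0.92}$. For larger $x$, put $\eta=T^{-0.04}$ and discard the $O(\eta x+\sqrt x)$ vectors with $|\cos(3\arg v)|<\eta$. The rest lie in $O(\sqrt x)$ progressions $v=v_0+jq/\sqrt{\Im z}$, each of length $O(\sqrt x)$, on which $f$ is constant. The third derivative of $t\log|v|$ in $j$ has size $t|v|^{-3}|\cos(3\arg v)|$. Up to constants it lies between $\lambda=\eta tx^{-3/2}$ and $\lambda/\eta$. By van der Corput's test \cite[Theorem 5.11]{Tit}, the sum of $|v|^{-2it}$ over any segment of a progression is
\[
\ll\eta^{-1/2}x^{1/2}\lambda^{1/6}+x^{1/4}\lambda^{-1/6}\ll x^{1/2}T^{-0.05}.
\]
Partial summation gives $U_x\ll\eta\sqrt x\ll T^{0.46}$.

Call $t$ bad if $L(\cdot,\chi)$ has a zero with real part at least $0.99$ and ordinate within $2Y$ of $2t$. There are $O(T^{0.03})$ zeros with such real part up to height $3T$, by \cite[Theorem 12.1]{Mo71}. So the bad $t$ have measure $O(YT^{0.03})$. Since $M_r$ and $1/L(2s,\chi)$ are $O(\cL)$, they contribute $O(T^{-0.04})$ to the square of the norm.

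Suppose $t$ is not bad. Let $|t'-2t|\le Y$ and $\nu=1/\log\cL$, and consider discs centred at $2+it'$. The Borel--Carath\'eodory theorem gives $\log L\ll\cL$ on the disc of radius $1.005$. The Euler product gives $\log L\ll\log\log\cL$ on the disc of radius $1-\nu$. By the three circles theorem, $\log L\ll\cL^{O(\nu)}\log\log\cL\ll\log\log\cL$ on the disc of radius $1+\nu$. In particular $1/L(2s+\omega,\chi)\ll\cL$ for $\Re\omega\ge-\nu$ and $|\Im\omega|\le Y$. Perron's formula reads
\[
M_r=\frac1{2\pi i}\int_{1/\cL-iY}^{1/\cL+iY}\frac{r^\omega}{L(2s+\omega,\chi)}\frac{d\omega}\omega+O(\cL/Y).
\]
Moving the contour to $\Re\omega=-\nu$ gives $M_r-L(2s,\chi)^{-1}\ll\cL^2Y^{-\nu}\ll\cL^{-6}$. Since $\|U_x\|\ll\cL$, the lemma follows.
\end{proof}

We have $|S_X|\le\int_0^{qT}|U_x|\frac{dx}x$. So \eqref{eq:afe}, with Lemma \ref{lem:moll} for $f$ and $f^\vee$, gives
\begin{equation}\label{eq:EM}
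\bigl\|E_f-M_Y\bigl(S_X+\Phi\overline{S_X^\vee}\bigr)\bigr\|\ll\cL^{-4}.
\end{equation}

\begin{lem}\label{lem:P}
Let $P=\frac12\sum_{v\in\Lambda^{(q)},\,|v|^2\le N}f(v)|v|^{-2s}$. Then $\|P\|^2\ll\cM$ and
\[
\|M_YS_X\|^2=\|P\|^2+O(\cR).
\]
\end{lem}

\begin{proof}
Write $v=gv'$ with $v'$ primitive and $g\mid q^\infty$. For each $g$, the coefficients of the sum over $v'$ are at most $O(1/g)$ times those of $P_N$. By the majorant principle \cite[Chapter 7, Theorem 3]{Mo94}, the mean square over $[-T,T]$ of an exponential sum is at most three times that of any sum with the same frequencies and majorizing coefficients. Since $\sum_{g\mid q^\infty}1/g<\infty$, Theorem \ref{thm:poly} gives $\|P\|^2\ll\cM$.

Let $\widetilde P$ be the sum $P$ with the sharp cutoff replaced by $V(|v|^2/N)$. By M\"obius inversion,
\[
\widetilde P=\sum_d\mu(d)\chi(d)d^{-2s}S_{N/d^2}=\int_0^NM_{\sqrt{N/x}}\,U_x\frac{dx}x .
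\]
For $x\le N/Y^2$, Lemma \ref{lem:moll} lets us replace $M_{\sqrt{N/x}}$ by $M_Y$. Hence $\|M_YS_X-P-G\|\ll\cL^{-4}$, where
\[
G=(\widetilde P-P)+\int_{N/Y^2}^N\bigl(M_Y-M_{\sqrt{N/x}}\bigr)U_x\frac{dx}x+M_Y\int_N^XU_x\frac{dx}x .
\]
These integrals have logarithmic length $O(\log Y)$, and $M_r\ll\log Y$ for $r\le Y$. So Lemma \ref{lem:block} gives $\|G\|^2\ll\cR$. It also gives $\|P-P'\|^2\ll\cR$, where $P'$ is the part of $P$ with $|v|^2\le N/Y^3$.

It remains to bound the inner product of $P'$ and $G$. The function $G$ is a sum of terms $|v|^{-2s}$ with $N/(2Y^2)\le|v|^2\ll TY^2$. Each coefficient has size and total variation in $t$ at most $O(Y)$. The frequencies of $P'$ and $G$ differ by at least $1$. Integrating by parts term by term, we find that the inner product is $\ll T^{-1}\sqrt N\cdot Y^2\sqrt T\ll1$.
\end{proof}

By \eqref{eq:EM} and Lemma \ref{lem:P} for $f$ and $f^\vee$, we have $\|E_f\|^2\ll\cM\ll\cL^2$. Apply this with $T,T/2,T/4,\dots$, and note that $E_f$ is bounded for bounded $t$. This gives $\int_0^T|E_f|^2dt\ll T\log^2T$. Using this bound and Theorem \ref{thm:poly} with $T_0$ in place of $T$, we get
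\begin{equation}\label{eq:low}
\frac1T\int_0^{T_0}\bigl(|E_f|^2+|P_N|^2\bigr)dt\ll1,\qquad\text{and hence}\qquad\frac1T\int_0^T|E_f|^2dt\ll\cM .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Take $q=1$ and $f=f^\vee=1$, so that $P=P_N$. As $|E(z,s)|$ is even in $t$, it follows from \eqref{eq:EM}, \eqref{eq:low}, Lemma \ref{lem:P} and Theorem \ref{thm:poly} that
\[
I(z,T)=\cM+\frac2T\Re\int_{T_0}^T|M_Y|^2\,\overline{\Phi(s)}\,S_X^2\,dt+O(\cR).
\]
Write $S_X^2=(S_X-S_N)^2+S_N(2S_X-S_N)$. The first term contributes $O(\cR)$, by Lemma \ref{lem:block}.

For the second, write $\overline{\Phi(s)}=e^{i\vartheta(t)}$. The derivative
\[
\vartheta'(t)=2\Re\frac{\Gamma'}{\Gamma}(s)-2\log\pi=2\log\frac t\pi+O(1/t)
\]
is increasing. Expanding the sums leads to integrals of $e^{i\vartheta(t)}(d_1|u||v|/d_2)^{-2it}$ against bounded monotone weights, with $d_1,d_2\le Y$, $|u|^2\le2N$ and $|v|^2\le T$. Since $d_1|u||v|/d_2\ll TY^{-4}$, the phase has monotone derivative at least $1$, and each integral is $O(1)$. So the second term contributes $O(T^{-1}\sqrt{NT}\log^2Y)=O(1)$. \qed

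\subsection{Proof of Theorem \ref{thm:cong}}
Let $\Gamma\supset\Gamma(q)$. The cusps $\mathfrak a$ correspond to the orbits $\mathcal O_{\mathfrak a}$ of $\pm\Gamma$ on primitive vectors. If $h_{\mathfrak a}$ is the width of $\mathfrak a$, then
\[
h_{\mathfrak a}^sE_{\mathfrak a}(z,s)=\frac12\sum_{v\in\mathcal O_{\mathfrak a}}|v|^{-2s}.
\]
Summing over $\mathfrak a$ gives $E(z,s)$, so the lower bound follows from Theorem \ref{thm:main}.

Each orbit consists of all primitive vectors in certain residue classes modulo $q$. Decompose the indicator function of these classes under the action of $(\Z/q\Z)^\times$. This writes $h_{\mathfrak a}^sE_{\mathfrak a}$ as a finite sum of series $E_f$. Since $|E_{\mathfrak a}|$ is even in $t$, the upper bound follows from \eqref{eq:low}. \qed

\section{Sharpness}\label{s:sharp}

By Theorem \ref{thm:main} and Lemma \ref{lem:M}, uniformly for $z\in\Omega$,
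\begin{equation}\label{eq:final}
\frac{I(z,T)}{\cL}=(1+o(1))\Bigl(\frac6\pi(1+\Sigma)+c(D)\cK(\xi)\cL\Bigr),\qquad0\le\Sigma\ll\cL^\eps .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:sup}]
If $z$ is a CM point, then it is itself resonant for large $T$, with $\xi=0$. So all the claims follow from \eqref{eq:final}, once we know that $c(D)\le c(3)$.

We have $\pi^2c(D)/9=\prod_p\sigma_p\,p^{-v_p(D)/2}$. Every factor is at most $1$. The factor at a prime $p\mid D$ is at most $\frac34$, unless $p=3$ and $9\nmid D$. So the product is at most $\frac34$ for $D\ne3$. For $D=3$ it equals
\[
\frac{\sqrt3}2\prod_{p\equiv1\,(3)}\Bigl(1-\frac4{(p+1)^2}\Bigr)\ge\frac{\sqrt3}2\Bigl(1-\sum_{j\ge1}\frac1{(3j+1)^2}\Bigr)>\frac{\sqrt3}2\cdot\frac78>\frac34 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
A cuspidal geodesic through $z$ is special for large $T$, so $1+\Sigma\ge\kappa(z)$. Every other term of $\Sigma$ is uniformly $o(1)$. This is because only finitely many geodesics near $z$ have a given value of $m_\ell$, and those missing $z$ eventually cease to be special. Hence $I(z,T)/\cL\to\frac6\pi\kappa(z)$ along the $T$ which have no resonant point.

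For each $w$, the set of large $T$ for which $w$ is resonant is compact. These sets are disjoint and form a locally finite family, so they cannot cover a half-line. This proves the formula for the limit inferior.

Suppose $\lambda(z)>0$. Take a sequence $w\to z$ realizing $\lambda(z)$, write $d=d(z,w)$, and let $T=1/(d\log(1/d))$. By \eqref{eq:c}, $w$ is eventually resonant. Also $\xi\to0$ and $\cL\sim\log(1/d)$. So the limit superior is at least $\frac6\pi\kappa(z)+\lambda(z)$.

For the reverse inequality we may assume that $\lambda(z)<\infty$, and let $T\to\infty$ through values with a resonant point $w$. Then $w\to z$ and $\cL\le2\log(1/d)$, so $c(D)\cL\ll1$ and $D\gg\cL^2$. Since $\cL=\log(1/d)+\log\xi$, \eqref{eq:JK} gives
\[
c(D)\cK(\xi)\cL\le c(D)\bigl(\log(1/d)+O(1)\bigr)\le\lambda(z)+o(1).
\]
By Lemma \ref{lem:sep}(ii), applied at the point $w$, all geodesics through $w$ except at most one have $m_\ell\gg D^{1/4}$. By \eqref{eq:dyad}, they contribute $\ll\tau(D)(D^{-1/4}+D^{-1/2}\log\cL)=o(1)$ to $\Sigma$. Thus $1+\Sigma=\kappa(z)+o(1)$, and the formula for the limit superior follows.

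Finally, $\lambda(z)=0$ whenever $d(z,w)\gg_zD_w^{-C}$ for some $C$. This holds for almost every $z$ by the Borel--Cantelli lemma, and for algebraic $z$ of degree at least $3$ by Liouville's inequality. On the other hand, $\lambda(z)=\infty$ on the dense $G_\delta$ set
\[
\bigcap_{n\ge1}\ \bigcup_{D_w>n}\{z:\ 0<d(z,w)<e^{-D_w}\}.\qedhere
\]
\end{proof}

\end{document}
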